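# Striped superglass of ultracold bosons in an incommensurate cavity: A rigorous analysis beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in a square lattice that scatter light into a cavity of incommensurate wave length have been predicted, within local mean field theory, to form a striped superglass. We prove that such a state is the ground state of the full quantum Hamiltonian in an open range of parameters. The result holds for any fixed ratio of hopping to onsite repulsion, at sufficiently large filling $\nu$, and uniformly in the system size. The atoms display quasi-periodic Bragg order together with Bose-Einstein condensation. The superfluid stiffness grows linearly with $\nu$ along the stripes, while across them it is positive and bounded. The phase coherence between any two stripes nevertheless tends to one as $\nu$ grows.

## I. Introduction

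Lattice bosons turn from a Mott insulator into a superfluid when tunneling overcomes the onsite repulsion [1]. Inside a pumped resonator they also interact at all distances through the scattered light, and can order spatially [2,3]. If the cavity wave length $\lambda$ is incommensurate with the lattice wave length $\lambda_0$, this order is quasi-periodic. Habibian *et al.* derived the corresponding Bose-Hubbard model and found a Bose glass, using quantum Monte Carlo in one dimension and mean field theory in two [4].

Niederle, Morigi and Rieger mapped the two-dimensional phase diagram by combining local mean field theory with a percolation analysis [5]. They predicted superglass phases, in which Bragg order and superfluidity coexist. In the striped superglass SG$_z$, superfluid sites percolate only along the cavity axis, and the coherence across the stripes was expected to be extremely small. Whether these phases survive quantum fluctuations was left open. We know of no later treatment of this model in two dimensions beyond mean field (see the reviews [6,7]). Related work concerns a superglass of Rydberg-dressed atoms in a cavity [8] and transport along weakly modulated lines of static quasi-periodic potentials [9,10].

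Existing rigorous results do not cover this problem. Reflection positivity yields condensation of hard-core bosons at half filling [11,12], but fails in a quasi-periodic potential. Condensation with a small superfluid fraction has been proved in a one-dimensional Gross-Pitaevskii limit [13].

Here we prove that the striped superglass exists at large filling, with the cavity backaction kept as an operator. We also find that the stripes lock into a single condensate. The barriers between them suppress the transverse stiffness, but leave the phase coherence nearly perfect.

Our method builds on unpredictable paths [14,15] and on their use in second-moment proofs of long-range order [16,17]. The recent proof of condensation in the dilute three-dimensional hard-sphere gas [18] averages changes of a bosonic path measure over random routes, and exploits an exact cancellation away from their encounters. We share that strategy. Our routes run along imaginary time, which makes two space dimensions sufficient. We add an operator inequality for the encounters, a way of crossing the barriers, and a bound on the stiffness.

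Section II introduces the model and states the result. Section III proves a general criterion for coherence between stripes, and Sec. IV applies it to the cavity. Section V concludes.

## II. Extended Bose-Hubbard model

### A. Effective Hamiltonian

The sites $i=(x,z)$, with $x,z=1,\dots,L$, form a periodic square lattice. Let $\alpha=\lambda_0/\lambda$ be irrational, $c_x=\cos(\pi\alpha x)$ and $c_z=\cos(\pi\alpha z)$. For tightly localized Wannier functions the Hamiltonian of Refs. [4,5] is

$$H=-J\sum_{\langle i,j\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)+\mathcal E(\hat n),\tag{1}$$

$$\mathcal E(n)=\sum_i\Big[\frac U2n_i(n_i-1)+(Vc_x^2-\mu)n_i\Big]-L^2\,\frac{V\Phi^2\,y}{y^2+\sigma^2y_0^2},\tag{2}$$

where $J,U>0$ and

$$\Phi=L^{-2}\sum_ic_xc_z\,n_i,\qquad y=y_0+L^{-2}\sum_ic_z^2\,n_i .$$

In the notation of Ref. [5], $V=\hbar s_0^2/u_0>0$ is the depth of the pump lattice, $y_0=|\Delta_c|/u_0$ is the scaled detuning (with $\Delta_c<0$), and $\sigma=\kappa/|\Delta_c|$. The dependence of $y$ on the atoms is the dynamical Stark shift.

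### B. Observables

Let $E$ be the lowest energy over all particle numbers, attained with $N$ particles, and let $E_{N+1}$ be the lowest energy with $N+1$ particles. By the Perron-Frobenius theorem, the normalized $N$-particle ground state $\psi(n)$ is unique and positive.

Bragg order is measured by $\Phi$. To measure phase coherence we use the isometry $S_i|n\rangle=|n+e_i\rangle$, which adds one particle at site $i$, and set $\psi_i=S_i\psi$. The overlap $\langle\psi_j,\psi_i\rangle\le1$ is the correlation function of the phases at $i$ and $j$.

Finally, attach a Peierls phase $\varphi$ to every bond along $x$, or along $z$. The stiffness in that direction is

$$\rho_{x,z}=L^{-2}\,\partial_\varphi^2E_N(\varphi)\big|_{\varphi=0}.$$

### C. Parameters and main result

We put

$$\nu=\mu/U,\qquad v=V/\mu,\qquad b=y_0/\nu,\qquad b'=b(1+\sigma^2).$$

The filling is of order $\nu$. Increasing $\nu$ at fixed $v,b,\sigma$ amounts to taking $u_0\propto1/\nu$ with the other cavity parameters fixed. Let an overline denote the average over independent uniform angles $\vartheta,\vartheta'$, and define

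$$g(w)=\overline{\big[1-v(\cos\vartheta-w\cos\vartheta')^2\big]_+^2},\qquad F_b(w)=vb\,w^2-\tfrac12g(w).\tag{3}$$

Here $w$ is the cavity amplitude in units of the pump amplitude. Three conditions enter:

- **(S)** $\min F_{b'}<\min_{vw^2\ge1}F_b(w)$. The columns at the pump nodes stay filled.
- **(O)** $\min F_{b'}<F_b(0)$. A cavity field lowers the energy.
- **(B)** $v\sin^2(\pi\alpha/2)>1$. Barriers separate the filled columns.

**Theorem 1.** *Fix an irrational $\alpha$, the numbers $J/U,v,b>0$, and $0\le\sigma\le1$. Assume* (S). *There are constants $c,C,\nu_*>0$, depending only on these parameters, such that for every $\nu\ge\nu_*$ and all sufficiently large $L$ the following holds.*

*(a) For any two sites $i\ne j$ in the columns with $|c_x|\le c$,*

$$\langle\psi_j,\psi_i\rangle\ge1-C\nu^{-1/2}\log^3\nu,\qquad\langle a_i^\dagger a_j\rangle\ge c\nu .$$

*At least $cN$ atoms occupy the zero-momentum mode, and $E_{N+1}-E\le CU/L^2$.*

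*(b) The stiffnesses satisfy $cJ\nu\le\rho_z\le CJ\nu$ and $\rho_x\ge J\nu^{-C}$.*

*(c) If* (O) *holds, then $|\Phi|\ge c\nu$ with probability tending to one as $L\to\infty$.*

*(d) If* (B) *holds, then $\rho_x\le CJ$.*

All three conditions hold in an open parameter set. It contains $v=1.01$, $b=1/6$, $\sigma=1/3$ and $|\alpha-1|\le0.06$ (Sec. IV C). The wave-length ratio $830/785\approx1.057$ of Ref. [5] lies in this interval.

## III. Phase coherence between stripes

### A. Preliminary considerations

In this section we allow any diagonal energy $\mathcal E(n)=\frac U2\sum_in_i(n_i-1)+\mathcal V(n)$ in Eq. (1), provided a ground state with $N=O(L^2)$ exists. Define the local chemical potential $\mu_p(n)=\mathcal V(n)-\mathcal V(n+e_p)$. We make two assumptions.

**(H1)** For all configurations with at most $N+L$ particles, $|\mu_p(n)|\le M$ and $|\mu_p(n+e_q)-\mu_p(n)|\le\Gamma U/L^2$.

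**(H2)** There are $\ell$ columns, called stripes, with consecutive distances at most $R$. There is a set $\mathcal G$ of $N$-particle configurations with $\|1_{\mathcal G^c}\psi\|=O(L^{-6})$, such that $\mu_p(n)\ge U\nu_0$ whenever $n\in\mathcal G$ and $p$ lies on a stripe.

We take $\Gamma\ge1$ and $M\ge U\nu_0\ge\max(J,3U)$, and set

$$\epsilon=\sqrt{\frac U{J\nu_0}},\qquad B=e^2\Big(1+\frac{RM}J\Big)^R,\qquad D=\lceil(B/\epsilon)^4\rceil .$$

Constants in this section are absolute, except in the symbols $O$ and $o$, which refer to $L\to\infty$ at fixed parameters.

**Theorem 2.** *There is a constant $C_0\ge1$ with the following property. If $\eta_0=C_0\epsilon(\log^3D+\Gamma)\le1/32$, then for large $L$ and all stripe sites $i\neq j$,*

$$\langle\psi_j,\psi_i\rangle\ge1-2\eta_0,\qquad\langle a_i^\dagger a_j\rangle\ge(1-4\eta_0)\nu_0 .$$

*Moreover,*

$$\rho_z\ge\frac{cJ\nu_0}{\Gamma R},\qquad\rho_x\ge\frac{cJ\nu_0}{\Gamma RD^2},\qquad E_{N+1}-E\le\frac{C\Gamma RU}{L^2}.$$

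The proof adds one world line to the ground-state path integral along a random route. We show that the result is almost independent of the distribution of that route.

### B. Tracer world lines

A hop $n\to n'$ has amplitude $J(n,n')=J\prod_l\sqrt{\max(n_l,n'_l)}$, where $l$ runs over the two sites involved. The hopping operator has norm at most $4JN$. A path $n(t)$, $0\le t\le\beta$, has weight

$$W(n)=\prod_{\rm hops}J(n(t^-),n(t))\;e^{-\int_0^\beta[\mathcal E(n(t))-E]dt}.$$

Let $dn$ denote summation over initial configurations and sequences of hops, and integration over the hop times. Then

$$\mathbb P(dn)=\psi(n(0))\,W(n)\,\psi(n(\beta))\,dn$$

is the law of a stationary Markov process.

The mean number of hops $n\to n'$ per unit time is $\psi(n)J(n,n')\psi(n')$. For $\beta=O(L^2)$, the probability of visiting $\mathcal G^c$ is therefore at most $O(L^{-12})+4JN\beta\,O(L^{-6})=o(1)$. Let $W_{\mathcal G}$ equal $W$ on paths that stay in $\mathcal G$, and zero on all others.

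Divide $[0,\beta]$ into windows. A *route* from $i$ to $j$ prescribes in each window either a rest or one nearest-neighbor hop. We draw a random route, and then draw each hop time uniformly and independently in its window. This defines a tracer path $\gamma(t)$.

Take $n$ from $\mathbb P$, restricted to paths in $\mathcal G$, independently of $\gamma$. Let $\mathbb Q$ be the resulting measure of $m=n+e_\gamma$. We compare it with

$$\mathbb M(dm)=\psi_i(m(0))\,W(m)\,\psi_j(m(\beta))\,dm,$$

whose mass is $G_{ij}=\langle\psi_j,e^{-\beta(H-E)}\psi_i\rangle\le1$. There is no hard core, so $W(m)>0$ for every path. Hence $\mathbb Q=Y\,\mathbb M$, with

$$Y(m)=\mathbb E_{\rm route}\sum_\gamma\Big(\prod h^{-1}\Big)\frac{W_{\mathcal G}(m-e_\gamma)}{W(m)},\qquad\int Y\,d\mathbb M=1-o(1).\tag{4}$$

The sum runs over all ways of marking hops of $m$ that realize the route and leave $m-e_\gamma\ge0$. The product runs over the windows containing a prescribed hop, and $h$ is the window length.

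The second moment $\int Y^2d\mathbb M$ involves two independent routes and the weight

$$W_{\mathcal G}(m-e_\gamma)\,W_{\mathcal G}(m-e_{\gamma'})/W(m).$$

For fixed routes it is the matrix element, between the unit vectors $\psi_i$ and $\psi_j$, of a product of operators, one for each window. These are built from three elements.

*Evolution between marked hops.* While the tracers rest at $p$ and $q$, summing over unmarked hops gives $e^{-t(H_{pq}-E)}$. The symmetric matrix $H_{pq}$ acts on configurations with $m-e_p,\,m-e_q\in\mathcal G$. Its diagonal is $\mathcal E(m-e_p)+\mathcal E(m-e_q)-\mathcal E(m)$, and its hopping amplitudes are

$$\frac{J(m-e_p,m'-e_p)\,J(m-e_q,m'-e_q)}{J(m,m')}.$$

For $p\ne q$ this equals $J(m-e_p-e_q,\,m'-e_p-e_q)$, because amplitudes factorize over sites. By (H1), the diagonal differs from $\mathcal E(m-e_p-e_q)$ by at most $\Gamma U/L^2$. Up to that error, $H_{pq}$ is a restriction of $H$ with $N-1$ particles, so

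$$H_{pq}\ge E-\Gamma U/L^2\qquad(p\ne q).\tag{5}$$

*A hop marked by one tracer.* If the other tracer is at $q$, the factor is $J(m-e_q,m'-e_q)/J(m,m')\le1$. The map $m\mapsto m'$ is injective, so this operator is a contraction.

*A hop $p\to p'$ marked by both tracers.* The factor is $1/J(m,m')=1/\big(J\sqrt{m_p\,m'_{p'}}\big)$.

Separated tracers thus cost almost nothing, whatever the potential is. It remains to control their encounters.

### C. Two tracers on one site

**Lemma 1.** *For large $L$, $H_{pp}\ge E-2M$ at every site. If $p$ lies on a stripe, then $A=H_{pp}-E+3U$ satisfies*

$$A\ge0,\qquad\frac1{m_p}\le\frac2{\nu_0}+\frac{2A}{U\nu_0^2}.\tag{6}$$

*Proof.* Use the variables $n=m-e_p$. In $H_{pp}$, a hop that changes $n_p$ between $r-1$ and $r$ carries the site factor $r/\sqrt{r+1}$ in place of $\sqrt r$. For an integer $s\ge0$ define

$$K_0=a_p(\hat n_p+1)^{-1/2},\qquad K_1=S_p^{\,s}(\hat n_p+1)^{-1/2}.$$

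Since $K_0^\dagger K_0+K_1^\dagger K_1=1$, we have $\widetilde H=K_0^\dagger HK_0+K_1^\dagger HK_1\ge E$. In $\widetilde H$ the same hop carries the site factor

$$\frac{r-1}{\sqrt{r+1}}+\frac{\sqrt{r+s}}{\sqrt{r(r+1)}}\ge\frac r{\sqrt{r+1}} .$$

Hops that avoid $p$ are the same in both operators. On nonnegative vectors, therefore, $H_{pp}\ge E+d_s$, where $d_s$ is the difference of the two diagonals:

$$d_s=2\mathcal E(n)-\mathcal E(n+e_p)-\frac{n_p\,\mathcal E(n-e_p)+\mathcal E(n+se_p)}{n_p+1}.$$

The inequality extends to all vectors, because taking absolute values cannot increase the expectation of $H_{pp}$.

By (H1), for fixed $k\ge-1$,

$$\mathcal E(n+ke_p)-\mathcal E(n)=U\big[kn_p+\tfrac12k(k-1)\big]-k\mu_p(n)+O(L^{-2}).$$

Substitution gives

$$d_s=-(s+2)U+\frac{(s+1)(\mu_p+2U-sU/2)}{m_p}+O(L^{-2}).$$

The choice $s=0$ yields $H_{pp}\ge E-2M$ at every site, and $A\ge0$ on stripes. On a stripe, the choice $s=\lfloor\nu_0\rfloor$ yields $A\ge-U\nu_0+U\nu_0^2/(2m_p)$, which is Eq. (6). ∎

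Consider a window of length $h$. Terms in which no hop is marked twice form an average of products of semigroups and contractions. Apart from the factor $e^{\Gamma Uh/L^2}$, their total norm is at most

- $1$, if the routes share no site in the window;
- $e^{3Uh}$, if they share only stripe sites;
- $e^{2Mh}$ in general.

If both routes prescribe the same hop $p\to p'$, there is one more term,

$$\frac1{Jh^2}\int_0^hdt\;e^{-(h-t)(H_{p'p'}-E)}\,m_{p'}^{-1/2}\,\Pi\,m_p^{-1/2}\,e^{-t(H_{pp}-E)},\tag{7}$$

where $\Pi$ is a partial isometry. Its norm is at most $e^{2Mh}/(Jh)$.

When $p$ and $p'$ lie on stripes, Eq. (6) gives a better bound. For a unit vector $\chi$,

$$\int_0^h\|m_p^{-1/2}e^{-tA}\chi\|^2dt\le\frac{2h}{\nu_0}+\frac1{U\nu_0^2}.$$

Take $h=\tau:=(JU\nu_0)^{-1/2}=\epsilon/U$. By the Cauchy-Schwarz inequality, the norm of (7) is then at most

$$e^{3\epsilon}(2\epsilon+1/\nu_0)\le3\epsilon\,e^{3\epsilon}.\tag{8}$$

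### D. Choice of the routes

We group the windows into $T=\lceil\theta L\ell\rceil$ slots, where $1\le\theta\le1/\epsilon$. Each slot begins with one window of length $\tau$, in which the tracer may step along its stripe in the $+z$ direction. Then come $R$ windows of length $1/(RM)$, in which it may cross to the next stripe in the $+x$ direction. Since $1/M\le\tau$, we have $\tau T\le\beta\le2\tau T$.

Let $N_1$ count the slots in which the two routes visit a common site. Let $N_2$ count those in which both make the same crossing in the same row. Sites off the stripes can be shared only in the latter slots. Likewise, a hop in a short window can be marked twice only there. Multiplying the bounds of Sec. III C gives

$$\int Y^2d\mathbb M\le e^{\Gamma U\beta/L^2}\;\mathbb E\big[e^{9\epsilon N_1}B^{N_2}\big].\tag{9}$$

Crossings are expensive, so we make them rare. After slot $t$ the tracer is on stripe number $\lfloor\xi(t)/D\rfloor$ modulo $\ell$, in row $\lfloor\zeta(t)\rfloor$ modulo $L$. Each of $\xi$ and $\zeta$ is a linear function with slope in $[1/4,3/4]$, plus an independent copy of

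$$\omega(t)=\sum_{k\ge1}\frac1{32k^2}\sum_Iu_I\,\mathrm{dist}(t,I^c).$$

Here $I$ runs over the intervals $[(l-1)2^{k-1},(l+1)2^{k-1}]\subset[0,T]$ with integer $l$, and the $u_I$ are independent and uniform in $[-1,1]$. This is a pinned version of the construction in Ref. [15].

We have $\omega(0)=\omega(T)=0$ and $|\omega'|<1/8$. Thus $\xi$ and $\zeta$ increase with slope at most $7/8$, and the routes are admissible. We choose the endpoints of $\xi$ in $D(\mathbb Z+\frac12)$ and those of $\zeta$ in $\mathbb Z$. For large $L$, any two stripe sites can be joined in this way.

**Lemma 2.** *There is a constant $C_0$ such that, if $\eta=C_0\epsilon(\log^3D+\Gamma\theta)\le1/16$, then for large $L$*

$$\int(Y-1)^2d\mathbb M+(1-G_{ij})\le\eta.\tag{10}$$

*Proof.* Condition on both pairs $(\xi,\zeta)$ up to slot $t_0$. For $t>t_0$ put $u=\min(t-t_0,T-t)$.

If $2^k\le u<2^{k+1}$ with $k\ge1$, some level-$k$ interval $I\subset(t_0,T)$ has $\mathrm{dist}(t,I^c)\ge2^{k-2}$. Its coefficient is independent of the past. It adds to $\omega(t)$ a uniform variable whose range has length at least $2^k/(64k^2)$.

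Hence, on a circle of length $\Lambda$, the conditional probability that $\omega(t)$ falls in a given arc of length $r\ge1$ is at most

$$Cr\,[P(u)+1/\Lambda],\qquad P(u)=\frac{\log^2(u+2)}{u+1}.$$

For $u<2$ this bound is trivial.

A common site in slot $t$ requires the two values of $\zeta(t)$ to be within $2$ modulo $L$, and those of $\xi(t)$ to be within $D+2$ modulo $\ell D$. The two coordinates are independent. The conditional expected number of later encounters is therefore at most

$$\Sigma_1=C\sum_{u=0}^T\Big[P(u)+\frac1L\Big]\Big[\min(1,DP(u))+\frac1\ell\Big]\le C(\log^3D+\theta).$$

To obtain the last bound, split the main sum at $u=D^2$. The mixed terms vanish as $L\to\infty$.

A joint crossing requires both coordinates to agree within $1$. Crossings are at least $D/2$ slots away from each other and from both ends. Starting from $t_0=0$ or from a joint crossing, the corresponding bound is

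$$\Sigma_2=C\sum_{D/2\le u\le T}\Big[P(u)+\frac1L\Big]\Big[P(u)+\frac1{\ell D}\Big]\le\frac{C(\log^4D+\theta)}D .$$

Our choice of $D$ gives $B^2\Sigma_2\le C\epsilon$.

Now expand $(1+r)^{N_a}$, for $a=1,2$, as a sum over increasing sequences of slots, and condition successively. This gives $\mathbb E(1+r)^{N_a}\le(1-r\Sigma_a)^{-1}$ whenever $r\Sigma_a<1$. Apply the Cauchy-Schwarz inequality in Eq. (9), taking $1+r=e^{18\epsilon}$ for $N_1$ and $1+r=B^2$ for $N_2$. Since also $\Gamma U\beta/L^2\le C\Gamma\epsilon\theta$, we obtain $\int Y^2d\mathbb M\le1+\eta/2$ for a suitable $C_0$.

By Eq. (4), the left side of Eq. (10) equals $\int Y^2d\mathbb M-1+o(1)$. ∎

### E. Proof of Theorem 2

*Coherence.* Take $\theta=1$, so that $G_{ij}\ge1-\eta_0$ for all stripe sites, including $i=j$. The operator $Q=1-e^{-\beta(H-E)}$ is positive, and $\langle\psi_i,Q\psi_i\rangle\le\eta_0$. Hence

$$\langle\psi_j,\psi_i\rangle=G_{ij}+\langle\psi_j,Q\psi_i\rangle\ge1-2\eta_0 .$$

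Next let $K=S_p(\hat n_p+1)^{-1/2}$. Then

$$0\le\langle K\psi,(H-E)K\psi\rangle=\big\langle K^\dagger HK-\tfrac12\{K^\dagger K,H\}\big\rangle .$$

For hops that change $n_p$ between $r-1$ and $r$, the two operators on the right have site factors $1/\sqrt r$ and $\frac{\sqrt r}2\big(\frac1r+\frac1{r+1}\big)$. The first is larger, so hopping contributes a nonpositive amount. The diagonal part gives $\langle(Un_p-\mu_p)/(n_p+1)\rangle\ge0$, that is,

$$\Big\langle\frac{\mu_p+U}{n_p+1}\Big\rangle\le U .$$

On stripes this implies $\langle(n_p+1)^{-1}\rangle\le1/\nu_0$ for large $L$. For $i\neq j$, two applications of the Cauchy-Schwarz inequality now give

$$\langle a_i^\dagger a_j\rangle=\sum_m\sqrt{m_im_j}\,\psi_i\psi_j\ge\frac{\langle\psi_j,\psi_i\rangle^2}{\sum_m\psi_i\psi_j/\sqrt{m_im_j}}\ge(1-2\eta_0)^2\nu_0 .$$

*Gap.* From now on take $i=j$ and $\theta=1/(32C_0\Gamma\epsilon)$. Then $\theta\ge1$, $\eta\le1/16$ and $\beta\ge cL^2/(\Gamma RU)$. The gap bound follows from $\frac12\le G_{ii}\le e^{-\beta(E_{N+1}-E)}$.

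*Stiffness.* Let $X_t$ be the net number of hops in the chosen direction up to time $t$. Then $\mathbb E\,e^{i\varphi X_t}=\langle\psi,e^{-t(H(\varphi)-E)}\psi\rangle$. Since the ground state is simple in its sector, $L^2\rho=\lim_{t\to\infty}\mathrm{Var}(X_t)/t$, as in the winding-number formula [19].

Given the configurations at multiples of $\beta$, the increments of $X$ between these times are independent. Therefore

$$L^2\rho\ge\beta^{-1}\,\mathbb E\,\mathrm{Var}\big(X_\beta\,\big|\,n(0),n(\beta)\big).\tag{11}$$

Choose two route distributions with the same endpoints but different winding numbers. The range of allowed slopes lets their displacements differ by $\Delta\ge T/4$ along $z$, or by $\Delta\ge T/(4D)$ along $x$.

The two measures $\mathbb Q$ have the same mass. By Eq. (10), each is within $\sqrt\eta$ of the same measure $\mathbb M$ in $L^1$. They thus differ by at most $1/4$ on any event.

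It follows that, under $\mathbb P$, the laws of $(n(0),n(\beta),X_\beta)$ and $(n(0),n(\beta),X_\beta+\Delta)$ differ by at most $1/2$ on any event. With $\bar X$ the conditional mean in Eq. (11),

$$\mathbb P\big(|X_\beta-\bar X|<\tfrac\Delta2\big)\le\mathbb P\big(|X_\beta+\Delta-\bar X|<\tfrac\Delta2\big)+\tfrac12\le\mathbb P\big(|X_\beta-\bar X|\ge\tfrac\Delta2\big)+\tfrac12 .$$

The last probability is therefore at least $1/4$, and $\rho\ge\Delta^2/(16\beta L^2)$. In particular,

$$\rho_z\ge\frac{T}{512\,\tau L^2}\ge\frac{\theta}{512\,R\tau}=\frac{cJ\nu_0}{\Gamma R}.$$

The bound on $\rho_x$ is smaller by the factor $D^2$. ∎

## IV. Incommensurate wave lengths

We now prove Theorem 1. Constants may depend on its fixed parameters, but not on $\nu$ or $L$.

### A. Bragg order and filled stripes

For each configuration put

$$w(n)=\frac{\Phi y}{y^2+\sigma^2y_0^2},\qquad\tilde y=y_0+\frac{\sigma^2y_0^2}y\in[b\nu,b'\nu].$$

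Completing the square in Eq. (2) gives

$$\mathcal E(n)+\frac U2\sum_in_i=\min_w\Big\{\sum_i\Big[\frac U2n_i^2-\big(\mu-V(c_x-wc_z)^2\big)n_i\Big]+L^2V\tilde y\,w^2\Big\},\tag{12}$$

and the minimum is attained at $w=w(n)$.

In particular, $H\ge\sum_i[\frac U2n_i^2-(\mu+4J+\frac U2)n_i]$. A ground state thus exists, and $E\le0$ implies

$$N\le C\nu L^2,\qquad\sum_i\langle n_i^2\rangle\le C\nu^2L^2.\tag{13}$$

For configurations with at most $N+L$ particles we have $|\Phi|\le C\nu$ and $y\ge b\nu$. Hence $|w|\le C$. The second derivatives of $V\Phi^2y/(y^2+\sigma^2y_0^2)$ with respect to $\Phi$ and $y$ are bounded by $CU$. Taking first derivatives gives

$$\mu_p(n)=\mu-V(c_x-wc_z)^2+Vw^2\frac{\sigma^2y_0^2}{y^2}c_z^2+O(L^{-2}),\qquad p=(x,z).\tag{14}$$

So (H1) holds with $M=C\mu$ and $\Gamma=C$.

Write $F_*=\min F_{b'}$. We minimize Eq. (12) over each $n_i\ge0$ and use the equidistribution of $(\pi\alpha x,\pi\alpha z)$. For $N$-particle configurations this yields

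$$\mathcal E(n)\ge U\nu^2L^2\,[F_b(w(n))-o(1)]-UN/2 .$$

Rounding the optimal occupations at a minimizer of $F_{b'}$ gives a trial Fock state, and

$$E\le U\nu^2L^2\,[F_*+o(1)]+CUL^2 .$$

By (S), we can choose $\delta>0$ such that $F_b(w)\le F_*+4\delta$ implies $\sqrt v\,|w|\le1-c_1$, for some $c_1>0$. If (O) holds, we choose $\delta$ so that it also implies $|w|\ge c_1$. Define

$$\mathcal G=\{n:F_b(w(n))\le F_*+4\delta\}.$$

For large $\nu$, the two energy bounds show that $H-E\ge cUL^2$ on $N$-particle vectors supported where $F_b(w(n))\ge F_*+\delta$.

For $r=1,2,3$, let $f_r(n)$ be a Lipschitz cutoff in $F_b(w(n))$. It equals $0$ below $F_*+r\delta$ and $1$ above $F_*+(r+\frac12)\delta$. Put $f_0=1$. One hop changes $f_r$ by $O(L^{-2})$, and changes it only where $f_{r-1}=1$. The eigenvalue equation gives

$$\begin{aligned}cUL^2\|f_r\psi\|^2&\le\langle f_r\psi,(H-E)f_r\psi\rangle\\&=\tfrac12\sum_{n,n'}J(n,n')\psi(n)\psi(n')\,[f_r(n)-f_r(n')]^2\\&\le O(L^{-2})\,\|f_{r-1}\psi\|^2 .\end{aligned}$$

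Three iterations yield $\|1_{\mathcal G^c}\psi\|=O(L^{-6})$. Since $|\Phi|\ge|w|\,b\nu$, part (c) follows.

Choose as stripes the columns with $\sqrt v\,|c_x|\le c_1/2$. They have bounded gaps $R$ because $\alpha$ is irrational. On these columns Eq. (14) gives $\mu_p(n)\ge c\mu$ for $n\in\mathcal G$. Thus (H2) holds with $\nu_0=c\nu$.

Now $\epsilon$ is of order $\nu^{-1/2}$ and $D\le\nu^C$, so Theorem 2 applies for large $\nu$. It gives the coherence and gap bounds in (a), and the lower bounds in (b). All $\langle a_i^\dagger a_j\rangle$ are nonnegative, and the stripes contain at least $L^2/R$ sites. Hence

$$L^{-2}\sum_{i,j}\langle a_i^\dagger a_j\rangle\ge c\nu L^2\ge c'N .$$

Using $\psi$ as a trial state gives $\rho_z\le2JN/L^2$. This completes (a) and (b).

### B. Barriers

Call the cut between columns $x$ and $x+1$ a barrier if $\pi\alpha(x+\frac12)$ is within a small fixed distance of $\pi/2$ modulo $\pi$. There are $\ell'\ge cL$ such cuts. At a barrier, $c_x+c_{x+1}$ is close to zero, while $c_x^2$ and $c_{x+1}^2$ are close to $\sin^2(\pi\alpha/2)$.

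For a bond $(i,j)$ across the cut, Eq. (14) and $\sigma y_0\le y$ give

$$\mu_i+\mu_j\le2\mu-V(c_x^2+c_{x+1}^2)+2V|w|\,|c_x+c_{x+1}|+O(L^{-2}).$$

Under (B) this is at most $-c\mu$, for every configuration with at most $N$ particles.

We remove a pair of atoms from the bond and use $H\ge E$:

$$\begin{aligned}0&\le\langle a_ia_j\psi,[H,a_ia_j]\psi\rangle\\&\le-c\mu\langle n_in_j\rangle+J\langle n_in_j\rangle^{1/2}\Big(\sum_{l\sim i}\langle n_ln_j\rangle^{1/2}+\sum_{l\sim j}\langle n_in_l\rangle^{1/2}\Big).\end{aligned}$$

By Eq. (13), the average of $\langle n_in_j\rangle^{1/2}$ over barrier bonds is at most $CJ\nu/\mu=CJ/U$.

For a hop $n\to n'$ across the bond, one has

$$J(n,n')/J\le1+\sqrt{2n_in_j}+\sqrt{2n_i'n_j'} .$$

Hence $\langle a_i^\dagger a_j\rangle\le1+2\sqrt2\,\langle n_in_j\rangle^{1/2}$, which is bounded on average.

Following Leggett [20], we gauge the total twist $L\varphi$ equally onto the barriers and use $\psi$ as a trial state:

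$$\rho_x\le\frac{2J}{\ell'^{\,2}}\sum_{\text{barrier bonds}}\langle a_i^\dagger a_j\rangle\le CJ .$$

This proves (d) and completes the proof of Theorem 1. ∎

### C. Phase diagram

Conditions (S) and (O) can be checked by hand.

For each $\vartheta$, half of the angles $\vartheta'$ satisfy $|\cos\vartheta-w\cos\vartheta'|\ge|\cos\vartheta|$. Hence $g(w)\le[1+g(0)]/2$, and (S) holds whenever $b>[1-g(0)]/4$. Convexity in $v$ gives $g(0)\ge\frac38-\frac{v-1}4$. A sufficient condition for (S) is therefore

$$b>\frac{2v+3}{32}.\tag{15}$$

Condition (O) holds if $F_{b'}''(0)<0$. By Eq. (3), this means

$$b'<\tfrac12\,\overline{(3v\cos^2\vartheta-1)\,1_{\{v\cos^2\vartheta<1\}}}\,.$$

Bounding the excluded part of the average gives the sufficient condition

$$b'<\frac{3v-2}4-\frac{3v-1}\pi\arcsin\sqrt{(1-1/v)_+}.\tag{16}$$

For $v=1.01$, the right sides of Eqs. (15) and (16) are $0.157$ and $0.193$. The values $b=1/6$ and $\sigma=1/3$ give $b'=5/27\approx0.185$ and satisfy both. Condition (B) holds for $|\alpha-1|\le0.06$. All inequalities are strict, so they persist in a neighborhood.

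In this region the leading-order occupation obtained from Eq. (12) is $\nu[1-v(c_x-wc_z)^2]_+$, with $w\neq0$. It is positive along entire nodal columns, and it vanishes on at least one end of every barrier bond. Occupied sites thus percolate along $z$ but not along $x$, which is the geometry of the SG$_z$ phase of Ref. [5].

Condition (S) also holds for every $v$ when $b\ge1/4$. Parts (a), (b) and (d) therefore cover stripes created by the pump alone, called SF$_z$ in Ref. [5].

## V. Conclusion

We have proved that the two-dimensional Bose-Hubbard model with incommensurate cavity backaction has a striped superglass ground state. Bragg order, a finite condensate fraction and positive stiffness in both directions coexist in the thermodynamic limit, without any mean field decoupling.

The exact state differs from the percolation picture in an observable way. The ratio $\rho_x/\rho_z$ is positive and at most of order $1/\nu$, whereas the phase coherence across the stripes is close to one. At zero temperature the stripes should therefore be identified by their anisotropic response to a twist. A loss of interference between them is not a signature of this phase.

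The proof requires large filling, and we have not estimated the threshold $\nu_*$. It does not locate the phase boundaries computed in Ref. [5] below unit filling, and it does not treat the Bose glass. Whether the stripes also lock together at low filling remains open.
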